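\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{nondegthm}{Nondegeneracy Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Jac}{\mathcal{L}}
\newcommand{\e}{\mathbf{e}_3}
\newcommand{\hs}{\mathord{*}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Coplanar $k$-unduloids are nondegenerate]
{A Short Proof that Coplanar $k$-Unduloids are Nondegenerate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gro{\ss}e-Brauckmann, Korevaar, Kusner, Ratzkin and Sullivan showed that an
Alexandrov-embedded constant mean curvature surface of genus zero with
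coplanar ends carries no nonzero square-integrable Jacobi field. We give a
short proof, which integrates one closed one-form on the surface and applies a
Liouville theorem to the normal part of the primitive. It uses no conjugate
surfaces, moduli spaces or index theory. In genus~$g$, the same argument bounds
the dimension of the space of square-integrable Jacobi fields by~$3g$.
\end{abstract}

\maketitle

\section{Introduction}

The simplest noncompact embedded surfaces of constant mean curvature (CMC)
in~$\R^3$ are Delaunay's unduloids, the periodic surfaces of revolution.
By work of Korevaar, Kusner and Solomon~\cite{KKS}, they model the ends of
every properly embedded CMC surface~$M$ of finite topology. One would like to
know whether $M$ can be deformed while these asymptotes are held fixed. The
linearized question concerns \emph{Jacobi fields}, the solutions of
\begin{equation}\label{eq:jacobi}
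\Jac u:=\Delta u+|A|^2u=0,
\end{equation}
where $A$ is the second fundamental form. The surface is \emph{nondegenerate}
if it has no nonzero Jacobi field in~$L^2$. This condition makes the moduli
space smooth near~$M$~\cite{KMP}, and it is the usual hypothesis in gluing
constructions.

A \emph{coplanar $k$-unduloid} is an Alexandrov-embedded CMC surface of genus
zero with $k$ ends, whose asymptotic axes lie in one plane. Our purpose is to
give a simpler proof of the principal result of Gro{\ss}e-Brauckmann, Korevaar,
Kusner, Ratzkin and Sullivan~\cite{GKKRS}.

\begin{nondegthm}
Every coplanar $k$-unduloid is nondegenerate.
\end{nondegthm}

A coplanar surface has a mirror plane, which we take to be horizontal. Odd
Jacobi fields are easily controlled by comparison with the vertical
component~$\nu_3$ of the unit normal~$\nu$. The difficulty lies in the even
fields, and the natural strategy is to convert them into odd ones.
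Cos\'{\i}n and Ros~\cite{CR} did this for coplanar minimal surfaces, using
conjugate Jacobi functions. For CMC surfaces, Korevaar, Kusner and
Ratzkin~\cite{KKR} obtained a conjugation by linearizing Lawson's
correspondence with minimal surfaces in~$\Sph^3$, and they bounded the $L^2$
nullity by $k-2$. Their conjugate of an even field is odd only up to a separate
correction along each curve in the mirror plane. The proof in~\cite{GKKRS}
interprets these corrections as the differential of the classifying map
of~\cite{GKS}, shows that this differential is injective, and finishes with a
dimension count based on the relative index theorem. Espinar and
P\'erez~\cite{EP} have recently linearized further cases of Lawson's
correspondence and studied their effect on boundary conditions.

We keep the strategy but change the conversion. Since $u$ and $\nu$ both
satisfy~\eqref{eq:jacobi}, the $\R^3$-valued form
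\[
\omega_u:=u\,\hs d\nu-\nu\,\hs du
\]
is closed. If $u\in L^2$ and $M$ has genus zero, it has a primitive
$X\colon M\to\R^3$. The normal part $v=\ip X\nu$ is again a Jacobi field, and
for even~$u$ we can choose $X$ to make $v$ odd, with no corrections. Then $v$
is a multiple of~$\nu_3$, so a vertical translation of~$X$ makes $v$ vanish.
This forces $|X|^2+u^2$ to be constant, and a look at any one end shows that
the constant is zero.

The form $\omega_u$ has a history. On a minimal surface, $v$ is up to sign the
conjugate Jacobi function arising from the work of Montiel and Ros~\cite{MR};
see \cite[Sect.~4]{MPR}. More generally, producing new solutions of a
linearized equation from the potential of a conservation law is a standard
device in integrable systems~\cite{Gu}, and Pinkall and Sterling~\cite{PS} used
a recursion for Jacobi fields to study CMC tori. We therefore make no claim of
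priority for the local identities in Lemma~\ref{lem:potential}. The point of
this paper is that they hold without conformality of the Gauss map, and that
they suffice to prove the theorem.

Besides textbook facts, we quote only the description of the ends and the
mirror symmetry from~\cite{KKS}. The argument also gives a nullity bound in
every genus (Corollary~\ref{cor:genus}). We do not treat the second theorem
of~\cite{GKKRS}, which says that the classifying map is a diffeomorphism.

\section{Background}

\subsection{Coplanar surfaces and their ends}

Let $M$ be a closed connected orientable surface of genus~$g$ with $k\ge1$
points removed, and let $f\colon M\to\R^3$ be a proper immersion with mean
curvature $H\equiv1$ with respect to the unit normal~$\nu$. It is
\emph{Alexandrov-embedded} if each end is embedded and $f$ extends to a proper
immersion of a three-manifold bounded by~$M$, into which $\nu$ points. We give
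$M$ the induced metric.

\begin{definition}
A \emph{coplanar surface} is an Alexandrov-embedded CMC surface as above whose
asymptotic axes lie in a common plane. When $g=0$, it is a \emph{coplanar
$k$-unduloid}.
\end{definition}

The following results are from~\cite{KKS}; they are stated for
Alexandrov-embedded surfaces in the introduction of~\cite{GKS}. Write
$S(x,y,z):=(x,y,-z)$ and $\e:=(0,0,1)$.

\begin{theorem}\label{thm:kks}
After a rigid motion, a coplanar surface $M$ has these properties.
\begin{enumerate}
\item[(a)] In cylindrical coordinates $(r,\theta,t)$ about a horizontal axis,
each end is a graph $r=\rho(t,\theta)$ over $[0,\infty)\times\Sph^1$. The
difference between $\rho$ and the positive periodic profile of an unduloid
tends to zero as $t\to\infty$, as do its first and second derivatives.
\item[(b)] There is an orientation-reversing isometric involution $\sigma$
of~$M$ with $f\circ\sigma=Sf$ and $\nu\circ\sigma=S\nu$. Its fixed set is a
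smooth curve $\gamma$, possibly disconnected, which divides $M$ into open
halves $M^\pm$. We have $\nu_3<0$ on $M^+$, $\nu_3>0$ on $M^-$, and $\nu_3=0$
on~$\gamma$.
\end{enumerate}
\end{theorem}

From now on $M$ is a coplanar surface in this position, and $K$ denotes various
constants depending only on~$M$. By~(a), $|A|$ is bounded, and the metric on
each end is uniformly equivalent to $dt^2+d\theta^2$. Setting $t=0$ on the
compact remainder of~$M$ makes $t$ a proper Lipschitz function. For $R\ge1$,
let $\phi_R$ equal $1$ for $t\le R$, equal $2-t/R$ for $R\le t\le2R$, and
vanish for $t\ge2R$. Then
\begin{equation}\label{eq:cutoff}
|d\phi_R|\le K/(1+t).
\end{equation}

By a \emph{circle} we mean a level curve of $t$ on one end. At the two points
of a circle directly above and below the axis, $\nu_3$ has opposite signs and
absolute value $(1+\rho_t^2+\rho_\theta^2/\rho^2)^{-1/2}$. Thus $\nu_3$ also
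vanishes somewhere on the circle, and there is a constant $c>0$ such that
\begin{equation}\label{eq:circle}
\text{each circle contains points $p$, $q$ with $p\in\gamma$ and }
|\nu_3(q)|\ge c.
\end{equation}

\subsection{Square-integrable Jacobi fields}

Jacobi fields are smooth by elliptic regularity. Because translations preserve
mean curvature, the components of $\nu$ are Jacobi fields:
$\Delta\nu=-|A|^2\nu$. We need only a weak form of decay for $L^2$ fields.

\begin{lemma}\label{lem:decay}
If $u\in L^2$ is a Jacobi field, then $du\in L^2$, and each end contains a
sequence of circles $\Gamma_n$ with
\[
\max_{\Gamma_n}|u|\to0,\qquad \int_{\Gamma_n}\big(|u|+|du|\big)\to0.
\]
\end{lemma}

\begin{proof}
Multiplying \eqref{eq:jacobi} by $\phi_R^2u$ and integrating by parts gives
\[
\int_M|d(\phi_Ru)|^2=\int_M\big(|d\phi_R|^2+|A|^2\phi_R^2\big)u^2
\le K\int_Mu^2.
\]
Letting $R\to\infty$, we get $du\in L^2$. By Fubini's theorem, each end then
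contains circles with $\int_{\Gamma_n}(u^2+|du|^2)\to0$. Their lengths are
bounded above and away from zero, so both limits follow.
\end{proof}

\subsection{Even and odd fields}

A function $u$ on $M$ is \emph{even} if $u\circ\sigma=u$ and \emph{odd} if
$u\circ\sigma=-u$. For bounded fields, the next lemma is due to Korevaar,
Kusner and Ratzkin~\cite{KKR}. We prove it by the cutoff argument familiar from
the Liouville theorem of Berestycki, Caffarelli and Nirenberg~\cite{BCN}.

\begin{lemma}\label{lem:odd}
An odd Jacobi field $v$ with $v/(1+t)\in L^2$ is a constant multiple
of~$\nu_3$.
\end{lemma}

\begin{proof}
On $M^-$ the function $\nu_3$ is positive and superharmonic, so Hopf's boundary
point lemma gives $d\nu_3\ne0$ along~$\gamma$. Since $v$ vanishes on~$\gamma$,
the quotient $w:=v/\nu_3$ extends smoothly to all of~$M$. It satisfies
\[
\operatorname{div}(\nu_3^2\,\nabla w)=\nu_3\Delta v-v\Delta\nu_3=0.
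\]
Multiply by $\phi_R^2w$, integrate by parts, and use \eqref{eq:cutoff}:
\[
\int_M\nu_3^2\,|d(\phi_Rw)|^2=\int_Mv^2\,|d\phi_R|^2
\le K\int_{\{t\ge R\}}\frac{v^2}{(1+t)^2}.
\]
The right side tends to zero as $R\to\infty$. Hence $dw=0$ off~$\gamma$, and
$w$ is constant.
\end{proof}

\begin{corollary}\label{cor:even}
Every Jacobi field $u\in L^2$ is even.
\end{corollary}

\begin{proof}
The odd $L^2$ Jacobi field $u-u\circ\sigma$ equals $a\nu_3$ for a constant~$a$.
Lemma~\ref{lem:decay}, applied to this field, and \eqref{eq:circle} force
$a=0$.
\end{proof}

\section{The potential of a Jacobi field}

\subsection{Local identities}

Orient $M$ and let $\hs$ be the Hodge star. Thus $\hs\hs=-1$ on one-forms, and
$d\hs dh$ is $\Delta h$ times the area form. For a Jacobi field~$u$, the form
\[
\omega_u:=u\,\hs d\nu-\nu\,\hs du
\]
is closed, because $u\Delta\nu-\nu\Delta u=0$. We call an $\R^3$-valued
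function $X$ with $dX=\omega_u$ a \emph{potential} of~$u$.

\begin{lemma}\label{lem:potential}
Let $X$ be a potential of a Jacobi field~$u$, and set $v:=\ip X\nu$. Then $v$
is a Jacobi field, and
\begin{equation}\label{eq:norm}
\tfrac12\,d\big(|X|^2+u^2\big)=u\,\hs dv-v\,\hs du.
\end{equation}
In particular, $|X|^2+u^2$ is constant if $v\equiv0$.
\end{lemma}

\begin{proof}
Since $\ip\nu{d\nu}=0$, we have $\ip{dX}\nu=-\hs du$. Therefore
$dv=\ip X{d\nu}-\hs du$, or equivalently
\begin{equation}\label{eq:stardv}
\hs dv=\ip X{\hs d\nu}+du.
\end{equation}
Now
\[
\sum_{j=1}^3 dX_j\wedge\hs d\nu_j
=u\sum_{j=1}^3\hs d\nu_j\wedge\hs d\nu_j-\hs du\wedge\hs\ip\nu{d\nu}=0,
\]
so the exterior derivative of \eqref{eq:stardv} reads
$\Delta v=\ip X{\Delta\nu}=-|A|^2v$. Finally,
\[
\ip X{dX}+u\,du=u\big(\ip X{\hs d\nu}+du\big)-v\,\hs du,
\]
and \eqref{eq:stardv} turns this into \eqref{eq:norm}.
\end{proof}

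\begin{example}
On the cylinder $f(x,y)=(x,\frac12\cos2y,\frac12\sin2y)$, with $\hs dx=dy$, the
Jacobi field $u=\cos2x$ has the potential $X=(\sin2x)f_y$. Here $v\equiv0$ and
$|X|^2+u^2\equiv1$. So the vanishing of $v$ alone does not imply that of~$u$.
\end{example}

\subsection{Square-integrable fields}

Since $|A|$ is bounded, we have
\begin{equation}\label{eq:bound}
|\omega_u|\le K\big(|u|+|du|\big).
\end{equation}

\begin{lemma}\label{lem:periods}
If $u\in L^2$ is a Jacobi field, then $\omega_u\in L^2$, the period of
$\omega_u$ around each end vanishes, and $\sigma^*\omega_u=-S\omega_u$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:decay} and \eqref{eq:bound} give $\omega_u\in L^2$ and
$\int_{\Gamma_n}|\omega_u|\to0$. The period of a closed form is the same on all
circles of an end, so it is zero. For the last claim, $u\circ\sigma=u$ by
Corollary~\ref{cor:even}, while $\nu\circ\sigma=S\nu$, and $\sigma^*$
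anticommutes with $\hs$ because $\sigma$ is an isometry reversing orientation.
\end{proof}

\section{Proof of the main theorem}

The argument does not depend on the genus once a global potential is known to
exist.

\begin{theorem}\label{thm:exact}
Let $u\in L^2$ be a Jacobi field on a coplanar surface~$M$. If $\omega_u$ is
exact, then $u\equiv0$.
\end{theorem}

\begin{proof}
Choose the potential $X$ that vanishes at some point of~$\gamma$. By
Lemma~\ref{lem:periods}, the function $X\circ\sigma+SX$ is constant, and it is
zero at that point. Thus $X\circ\sigma=-SX$. It follows that $X$ is vertical
along~$\gamma$, and that the Jacobi field $v=\ip X\nu$ of
Lemma~\ref{lem:potential} is odd.

On each end, Hardy's inequality gives
\[
\int_0^\infty\frac{|X(t,\theta)-X(0,\theta)|^2}{t^2}\,dt
\le4\int_0^\infty|\partial_tX(t,\theta)|^2\,dt.
\]
Integrating in $\theta$ and using $dX=\omega_u\in L^2$, we find
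$X/(1+t)\in L^2$. So Lemma~\ref{lem:odd} applies, and $v=a\nu_3$ for a
constant~$a$. Replace $X$ by $X-a\e$. The new potential is still vertical
along~$\gamma$, and now $\ip X\nu\equiv0$. By Lemma~\ref{lem:potential}, the
function $|X|^2+u^2$ is constant on~$M$.

To evaluate the constant, fix an end, take the circles $\Gamma_n$ of
Lemma~\ref{lem:decay}, and choose $p_n,q_n\in\Gamma_n$ as
in~\eqref{eq:circle}. Since $X(p_n)$ is vertical and $X(q_n)$ is perpendicular
to $\nu(q_n)$,
\begin{align*}
c\,|X(p_n)|&\le\big|\ip{X(p_n)}{\nu(q_n)}\big|\\
&=\big|\ip{X(p_n)-X(q_n)}{\nu(q_n)}\big|
\le\int_{\Gamma_n}|\omega_u|\longrightarrow0.
\end{align*}
Also $u(p_n)\to0$. The constant is therefore zero, and $u\equiv0$.
\end{proof}

\begin{nondegthm}
Every coplanar $k$-unduloid is nondegenerate.
\end{nondegthm}

\begin{proof}
Let $u\in L^2$ be a Jacobi field. The first homology of a punctured sphere is
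generated by loops around the punctures, so $\omega_u$ is exact by
Lemma~\ref{lem:periods}. Theorem~\ref{thm:exact} gives $u\equiv0$.
\end{proof}

In higher genus, we can count the periods that remain.

\begin{corollary}\label{cor:genus}
On a coplanar surface of genus~$g$, with any number of ends, the space of $L^2$
Jacobi fields has dimension at most~$3g$.
\end{corollary}

\begin{proof}
Let $\overline M$ be the closed surface obtained by filling in the punctures.
By Lemma~\ref{lem:periods}, the class of $\omega_u$ lies in the subspace
$H^1(\overline M;\R^3)$ of $H^1(M;\R^3)$. Its two horizontal components belong
to the $(-1)$-eigenspace of $\sigma^*$ on $H^1(\overline M;\R)$, and its
vertical component belongs to the $(+1)$-eigenspace. Since $\sigma$ reverses
orientation, both eigenspaces are isotropic for the intersection form, so each
has dimension at most~$g$. The linear map $u\mapsto[\omega_u]$ is injective by
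Theorem~\ref{thm:exact}.
\end{proof}

\end{document}
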